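\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{xP}{Problem I}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Explicit rank-one constructions for all ergodic rotations, with prescribed cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For \emph{every} irrational $\theta$, we give closed formulas for the cuts and spacers of a rank-one transformation isomorphic to the $\theta$-rotation of the circle. This completes the solution of a problem of del Junco. We then show that the cuts can be prescribed arbitrarily. Given an ergodic rotation of an infinite compact metrizable group and integers $r_n\ge2$, we construct an isomorphic rank-one transformation with exactly $r_n$ cuts at step $n$. In particular, \emph{two} cuts at each step always suffice. If the cuts are not prescribed, then at most one spacer over each subcolumn suffices.
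\end{abstract}

\section{Introduction}

A transformation of \emph{rank one} is obtained from an increasing sequence of towers. At step $n$, the tower of height $h_{n-1}$ is cut into $r_n\ge2$ subcolumns of equal width, some \emph{spacers} are put over each subcolumn, and the subcolumns are stacked into a tower of height $h_n$. We call $r_n$ the number of \emph{cuts}. See \cite{Fe} for other definitions. All systems below have finite measure, and isomorphism is understood after normalizing the measures.

Let $\T=\R/\Z$ and let $R_\theta$ be the rotation of $\T$ by an irrational $\theta\in(0,1)$. Del Junco \cite{dJ2} proved that $R_\theta$, and more generally every ergodic transformation with discrete spectrum, is of rank one. Neither his proof nor the later one of Iwanik \cite{Iw} exhibits the parameters. The following problem goes back to \cite{dJ1}.

\begin{xP}
For a given $\theta$, find explicit cuts and spacers that define a transformation isomorphic to $R_\theta$.
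\end{xP}

It was solved under growth conditions on the partial quotients of $\theta$ in \cite{GHM} and \cite{Dr}. The strongest result known to us is due to Danilenko and Vieprik \cite{DV1}, who solved it whenever the partial quotients are unbounded. For the other $\theta$, which include all quadratic irrationals, they obtained $R_\theta$ as a \emph{factor} of an explicit rank-one system. With two cuts at each step, they obtained $R_\theta$ as a factor for almost every $\theta$. Isomorphism criteria in terms of given parameters are found in \cite{FGHSW} and \cite{DV2}.

Our first result solves Problem I for every $\theta$. Let $p_k/q_k$ be the convergents of $\theta$ and put $\delta_k:=|q_k\theta-p_k|$. Take integers $1\le k_1<m_1<k_2<m_2<\cdots$ such that
\begin{equation}\label{indices}
m_n\ge k_n+2n\qquad\text{and}\qquad \delta_{k_n}\delta_{k_{n+1}}/\delta_{m_n}^2\to0.
\end{equation}
One possible choice is $k_1=1$, $m_n=k_n+2n$, $k_{n+1}=\min\{k:\delta_k\le\delta_{m_n}^2\}$.

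\begin{thmA}
Let $\theta\in(0,1)$ be irrational. For $n\ge1$ and $i\ge0$, put
\[
c_n(i):=q_{k_n}\Big\lfloor\frac{i\,\delta_{k_n+1}}{\delta_{m_n}}\Big\rfloor+q_{k_n+1}\Big\lfloor\frac{i\,\delta_{k_n}}{\delta_{m_n}}\Big\rfloor,\qquad
h_{n-1}:=c_n(1),\qquad r_n:=\lfloor h_n\delta_{m_n}\rfloor .
\]
Build the $n$-th tower, of height $h_n$, by placing $r_n$ subcolumns of the preceding tower at the heights $c_n(0),\dots,c_n(r_n-1)$. The resulting rank-one transformation has finite measure and is isomorphic to $R_\theta$.
\end{thmA}

For example, if $\theta=(\sqrt5-1)/2$ then the $q_k$ are the Fibonacci numbers with $q_0=q_1=1$, and $\delta_k=\theta^{k+1}$. Taking $k_n=3n^2$ and $m_n=3n^2+2n$, we obtain
\[
c_n(i)=q_{3n^2}\lfloor i\theta^{1-2n}\rfloor+q_{3n^2+1}\lfloor i\theta^{-2n}\rfloor,\qquad
r_n=\lfloor c_{n+1}(1)\,\theta^{3n^2+2n+1}\rfloor .
\]

The cuts in Theorem A tend to infinity. Our main result shows that a rotation imposes no restriction at all on the cuts. It also applies to every ergodic transformation with discrete spectrum on a nonatomic standard probability space, since by the Halmos--von Neumann theorem these are the ergodic rotations of infinite compact metrizable Abelian groups.

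\begin{thmB}
Let $R$ be an ergodic rotation of an infinite compact metrizable Abelian group $G$, and let $(r_n)_{n\ge1}$ be any sequence of integers $r_n\ge2$. There is an explicit rank-one system $(X,\mu,T)$ of finite measure such that
\begin{itemize}
\item the number of cuts at step $n$ is $r_n$, for every $n$, and
\item $T$ is isomorphic to $R$ via a continuous, everywhere one-to-one map $X\to G$.
\end{itemize}
In particular, every irrational rotation of the circle is isomorphic to a rank-one transformation with two cuts at each step.
\end{thmB}

The topology on $X$ is recalled in \S2. One can bound the spacers instead of the cuts.

\begin{thmC}
Every $R$ as in Theorem B is isomorphic to an explicit rank-one transformation in whose construction at most one spacer is put over each subcolumn.
\end{thmC}

Theorems B and C cannot be combined for $R_\theta$: if both the cuts and the spacers are bounded, then all eigenvalues are roots of unity (\cite[Theorem 3]{ELR}, see also \cite[\S4]{DV1}).

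In Theorems B and C, ``explicit'' has the same meaning as in \cite{DV1} and \cite{DV3}. The parameters are produced by a recursion in which each choice is made by a finite search, starting from the eigenvalues of $R$. We do not obtain closed formulas in these two theorems.

We work with the $(C,F)$-construction of \cite{dJ3} and \cite{Da1}. From \cite{DV1} we take the formula for continuous eigenfunctions and the idea of placing subcolumns at successive return times. The additional ingredient is an auxiliary eigenvalue $1/t$ close to $0$. The subcolumns are placed at the multiples of $t$, rounded to integers in a suitable lattice basis. The rounding errors stay in a fundamental parallelepiped of the lattice, and this makes it possible to recover a level of the tower from finitely many eigenfunctions.

In \S2 we fix notation. In \S3 we prove isomorphism criteria and describe the rounding. Theorems A, B and C are proved in \S4, \S5 and \S6 respectively. Of \S3, only Proposition~\ref{crit} is needed for Theorem A.

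\section{Preliminaries}

For $x\in\R$, we write $\{x\}=x-\lfloor x\rfloor$ and let $\|x\|$ be the distance from $x$ to $\Z$. For $x\in\R^D$, integer and fractional parts are taken coordinatewise, and $\|x\|:=\max_l\|x_l\|$. The usual norms are denoted by $|x|_1$ and $|x|_\infty$. The sign $\equiv$ means equality modulo $\Z$ or $\Z^D$. A subset of $\T^D$ is \emph{$\alpha$-dense} if every point is within $\|\cdot\|$-distance at most $\alpha$ of it.

\subsubsection*{Continued fractions}

Let $\theta=[0;a_1,a_2,\dots]$, with $p_0/q_0=0/1$ and $p_1/q_1=1/a_1$. The following is classical \cite{Kh}.

\begin{fact}\label{cf}
The sequence $(\delta_k)$ is strictly decreasing, and for $k\ge1$,
\begin{enumerate}
\item $q_k\theta-p_k=(-1)^k\delta_k$;
\item $\delta_{k-1}=a_{k+1}\delta_k+\delta_{k+1}$, and hence $\delta_{k+2}<\delta_k/2$;
\item $q_k\delta_{k+1}+q_{k+1}\delta_k=1$, and hence $\frac1{2q_{k+1}}<\delta_k<\frac1{q_{k+1}}$.
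\end{enumerate}
\end{fact}

\subsubsection*{Rotations}

Let $G$ be an infinite compact metrizable Abelian group with Haar probability $\lambda_G$, and let $Rz=z+g$ be ergodic. Then the multiples of $g$ are dense in $G$, and $\lambda_G$ is the only $R$-invariant probability. Put
\[
\Gamma:=\{\beta\in\R:\ \beta\equiv\chi(g)\text{ for some continuous character }\chi:G\to\T\}.
\]
The character $\chi=\chi_\beta$ is determined by $\beta$. Since $G$ has countably infinitely many characters, $\Gamma$ is a countable \emph{dense} subgroup of $\R$ containing $\Z$. We fix an enumeration $\Gamma=\{\beta_1,\beta_2,\dots\}$. For $R_\theta$ we have $\Gamma=\Z+\Z\theta$.

We will also use Kronecker's theorem: if the coordinates of $v\in\R^D$ are linearly independent over $\Q$, then every half-line $\{tv:t\ge a\}$ is dense in $\T^D$.

\subsubsection*{$(C,F)$-dynamical systems}

A \emph{$(C,F)$-sequence} consists of intervals $F_n=\{0,\dots,h_n-1\}$, $n\ge0$, and sets $C_n\subset\Z$, $n\ge1$, with $\min C_n=0$ and $r_n:=\#C_n\ge2$, such that the translates $F_{n-1}+c$, $c\in C_n$, are disjoint subsets of $F_n$. The gaps following these translates are the spacers of step $n$. We allow any $h_0\ge1$; one can always return to $h_0=1$ by adding an initial step without spacers.

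Let $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ with the product topology. We regard $X_n$ as a compact open subset of $X_{n+1}$ via
\[
(f,x_{n+1},x_{n+2},\dots)\mapsto(f+x_{n+1},x_{n+2},\dots),
\]
and set $X:=\bigcup_nX_n$. For $E\subset F_n$, the \emph{cylinder} $[E]_n$ consists of the points of $X_n$ with first coordinate in $E$. The measure $\mu$ gives each level $[f]_n$ the mass $(r_1\cdots r_n)^{-1}$. The transformation $T$ adds $1$ to the first coordinate whenever the result lies in $F_n$; this defines $T$ almost everywhere. Then $(X,\mu,T)$ is the rank-one system with the given cuts and spacers (see \cite{Da2}). We have $\mu(X)=\lim_n h_n/(r_1\cdots r_n)$, which is finite if and only if
\begin{equation}\label{finite}
\sum_n\Big(1-\frac{r_nh_{n-1}}{h_n}\Big)<\infty.
\end{equation}

\begin{fact}[see {\cite[\S1.4]{DV3}}]\label{red}
Let $0\in C_n^0\subset C_n$, $\#C_n^0\ge2$ and $\sum_n(1-\#C_n^0/\#C_n)<\infty$. Replacing every $C_n$ by $C_n^0$ gives an isomorphic system, up to a constant factor in the measure.
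\end{fact}

Indeed, by the Borel--Cantelli lemma, almost every $x\in X$ has $x_n\in C_n^0$ for all large $n$.

\section{Eigenfunctions and isomorphisms}

\subsubsection*{Continuous eigenfunctions}

The first assertion below is the construction of \cite[\S3]{DV1}, applied to all eigenvalues at once.

\begin{proposition}\label{crit}
Suppose that $\mu(X)<\infty$ and
\begin{equation}\label{summable}
\sum_n\max_{c\in C_n}\|c\beta\|<\infty\qquad\text{for each }\beta\in\Gamma.
\end{equation}
Then $\varphi(f,x_{n+1},x_{n+2},\dots):=fg+\sum_{j>n}x_jg$ defines a continuous map $\varphi:X\to G$ with $\varphi\circ T=R\circ\varphi$. Put $B_n:=\varphi([0]_n)$.
\begin{enumerate}
\item If $\liminf_n h_n\lambda_G(B_n)\le1$, then $\varphi$ is an isomorphism of $T$ with $R$.
\item If for infinitely many $n$ the sets $B_n+fg$, $f\in F_n$, are pairwise disjoint, then $\varphi$ is an isomorphism and is one-to-one on all of $X$.
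\end{enumerate}
\end{proposition}

\begin{proof}
The characters $\chi_\beta$ embed $G$ as a closed subgroup of $\T^\Gamma$. By \eqref{summable}, the series defining $\varphi$ converges uniformly on $X_n$ in each coordinate. Hence $\varphi$ is well defined and continuous, and clearly $\varphi\circ T=R\circ\varphi$. By unique ergodicity, $\varphi$ maps $\bar\mu:=\mu/\mu(X)$ to $\lambda_G$.

(i) For $E\subset F_n$ we have $[E]_n\subset\varphi^{-1}(B_n+Eg)$. The $\bar\mu$-measure of the difference of these sets is at most
\[
\#E\cdot\big(\lambda_G(B_n)-\bar\mu([0]_n)\big)\le h_n\lambda_G(B_n)-\bar\mu(X_n),
\]
which tends to $0$ along a subsequence. A fixed cylinder has the form $[E]_n$ for every large $n$. Therefore it agrees, up to a null set, with the preimage of a Borel subset of $G$. As the cylinders generate the Borel $\sigma$-algebra of $X$, the map $\varphi$ is an isomorphism.

(ii) Disjointness gives $h_n\lambda_G(B_n)\le1$, so (i) applies. Two distinct points of $X$ lie in distinct levels of $X_n$ for all large $n$, and $\varphi([f]_n)=B_n+fg$. Hence their images are distinct.
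\end{proof}

\subsubsection*{Rounding in a lattice basis}

The next lemma replaces continued fractions for a general $\Gamma$. For $\Gamma=\Z+\Z\theta$ one can simply take $v=(\delta_{k+1},\delta_k)$ and $\tau=(q_k,q_{k+1})$ with $k$ large.

\begin{lemma}\label{basis}
Let $S\subset\Gamma$ be finite and nonempty, and let $\eps>0$. There are $D\ge1$, a vector $v\in\Gamma^D$ with coordinates linearly independent over $\Q$, and vectors $\tau,p(\beta)\in\Z^D$ such that all $\tau_l\ge0$ and
\[
\tau\cdot v=1,\qquad p(\beta)\cdot v=\beta,\qquad|\beta\tau-p(\beta)|_\infty\le\eps/D\qquad(\beta\in S).
\]
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_D$ be a $\Z$-basis of the group $H$ generated by $S\cup\{1\}$. Write each $\beta\in H$ as $P(\beta)\cdot w$ with $P(\beta)\in\Z^D$. The seminorm
\[
e(u):=\max_{\beta\in S}|(\beta P(1)-P(\beta))\cdot u|
\]
on $\R^D$ vanishes at $w$. By Dirichlet's theorem, there are integers $t_j\ge1$ and vectors $z_j\in\Z^D$ with $t_jw-z_j\to0$. Then $e(z_j)\to0$ and $z_j/t_j\to w$. Hence the real span of $\{u\in\Z^D:e(u)\le\eps/D^2\}$ contains $w$. This span is a rational subspace and the $w_l$ are independent over $\Q$, so it is all of $\R^D$.

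Choose linearly independent $u^1,\dots,u^D\in\Z^D$ with $e(u^j)\le\eps/D^2$. Let $b^l$ be an integer vector $\sum_{j\le l}\alpha_{lj}u^j$ with the least possible $\alpha_{ll}>0$, and with $0\le\alpha_{lj}<1$ for $j<l$. Then $\alpha_{ll}\le1$, and $b^1,\dots,b^D$ is a basis of $\Z^D$ (the Hermite normal form). Thus $e(b^l)\le\eps/D$. Changing signs, we may assume that $P(1)\cdot b^l\ge0$.

Write $w=\sum_lv_lb^l$. Then $v_1,\dots,v_D$ is another basis of $H$. It remains to put $\tau_l:=P(1)\cdot b^l$ and $p_l(\beta):=P(\beta)\cdot b^l$.
\end{proof}

Keep the notation of the lemma, and abbreviate $|\tau|:=|\tau|_1\ge1$. Fix $\eta\in(0,1)$ and a real $t\ge1$ with $1/t\in\Gamma$. Put $\omega:=tv$. The pairs $(k,y)\in\Z\times\R^D$ with $y\equiv k\omega$ form a group. On this group we define an integer-valued homomorphism
\begin{equation}\label{round}
c(k,y):=\tau\cdot(k\omega-y)=kt-\tau\cdot y.
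\end{equation}
We also set
\begin{equation}\label{kappa}
S^*:=\{1/t,v_1,\dots,v_D\}\subset\Gamma,\qquad\kappa:=\frac{\eta}{4t|\tau|(1+|v|_\infty)}.
\end{equation}

\begin{lemma}\label{sep}
Let $k\in\Z$ and $y\equiv k\omega$.
\begin{enumerate}
\item $\|c(k,y)\beta\|\le\eps|y|_1/D$ for each $\beta\in S$.
\item If $|y|_\infty\le1-\eta$ and $f$ is an integer with $0<|f|\le t-2|\tau|$, then $\|(f+c(k,y))\beta\|\ge\kappa$ for some $\beta\in S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $k\omega-y$ is integral, and $\beta\tau-p(\beta)$ is orthogonal to $\omega$. Hence
\[
c(k,y)\beta\equiv(\beta\tau-p(\beta))\cdot(k\omega-y)=-(\beta\tau-p(\beta))\cdot y.
\]

(ii) Put $u:=f-\tau\cdot y$, so that $f+c(k,y)=kt+u$. Then
\[
(f+c(k,y))/t\equiv u/t,\qquad(f+c(k,y))v_l\equiv y_l+uv_l.
\]
Since $|u|\le t-1$, we have $\|u/t\|\ge\min(|u|,1)/t$. Thus $\beta=1/t$ works if $|u|\ge\kappa t$.

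Suppose that $|u|<\kappa t$. As $\kappa t\le1/4$ and $|f|\ge1$, we get $|\tau\cdot y|>1/2$. Hence $1/(2|\tau|)<|y_l|\le1-\eta$ for some $l$, and so $\|y_l\|\ge\eta/(2|\tau|)$. Since $|uv_l|\le\eta/(4|\tau|)$, it follows that $\|y_l+uv_l\|\ge\eta/(4|\tau|)\ge\kappa$.
\end{proof}

\begin{corollary}\label{disj}
In the setting of Proposition~\ref{crit}, let $0\le N<N'$. Suppose that
\begin{itemize}
\item the difference of any two elements of $C_{N+1}+\dots+C_{N'}$ has the form $c(k,y)$ with $|y|_\infty\le1-\eta$, and
\item $\sum_{n>N'}\max_{c\in C_n}\|c\beta\|<\kappa/2$ for each $\beta\in S^*$.
\end{itemize}
Then the sets $B_N+fg$, for integers $0\le f\le t-2|\tau|$, are pairwise disjoint.
\end{corollary}

\begin{proof}
Suppose that $B_N+fg$ meets $B_N+f'g$ with $f\ne f'$. Applying $\chi_\beta$ to a common point, we find $(k,y)$ with $|y|_\infty\le1-\eta$ such that $\|(f-f'+c(k,y))\beta\|<\kappa$ for all $\beta\in S^*$. This contradicts Lemma~\ref{sep}(ii).
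\end{proof}

\section{Solution of Problem I for all irrationals}

\begin{proof}[Proof of Theorem A]
Put $C_n:=\{c_n(i):0\le i<r_n\}$. We fix $n$ and write $k,m,k',m'$ for $k_n,m_n,k_{n+1},m_{n+1}$. By Fact~\ref{cf}(iii) and (i),
\begin{gather}
\label{time} i/\delta_m-c_n(i)=q_k\{i\delta_{k+1}/\delta_m\}+q_{k+1}\{i\delta_k/\delta_m\}\in[0,2q_{k+1}),\\
\label{space} c_n(i)\theta\equiv(-1)^k\big(\delta_{k+1}\{i\delta_k/\delta_m\}-\delta_k\{i\delta_{k+1}/\delta_m\}\big).
\end{gather}

We first check that the construction is well defined and has finite measure. Since $m\ge k+2n$, we have $q_{k+1}\delta_m<\delta_m/\delta_k<2^{-n}$. Hence \eqref{time} with $i=1$ gives
\begin{equation}\label{height}
1-2^{1-n}<h_{n-1}\delta_m\le1.
\end{equation}
In particular $h_{n-1}\ge1$. Next,
\[
h_n\ge q_{k'+1}\lfloor\delta_{k'}/\delta_{m'}\rfloor\ge2^{n+1}q_{k'+1}>2^n/\delta_{k'}>2^n/\delta_m.
\]
Thus $r_n\ge2$ and $r_n\ge(1-2^{-n})h_n\delta_m$. The integer part is superadditive, so $c_n(i+1)-c_n(i)\ge c_n(1)=h_{n-1}$. It follows that
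\[
c_n(r_n-1)+h_{n-1}\le c_n(r_n)\le r_n/\delta_m\le h_n.
\]
Therefore we have a $(C,F)$-sequence. By \eqref{height}, $r_nh_{n-1}/h_n\ge1-3\cdot2^{-n}$, so \eqref{finite} holds.

By \eqref{space}, $\|c\theta\|\le\delta_{k_n}$ for $c\in C_n$. Also $\sum_{j>n}\delta_{k_j}\le2\delta_{k'}$ by Fact~\ref{cf}(ii). Hence \eqref{summable} holds for $\Gamma=\Z+\Z\theta$, and
\begin{equation}\label{base}
B_{n-1}\subset C_n\theta+[-2\delta_{k'},2\delta_{k'}]\pmod1.
\end{equation}

It remains to estimate the measure of this set. Running Fact~\ref{cf}(ii) backwards from $\delta_{m+1}$ and $\delta_m$, we obtain for $k\le j<m$ integers $u_j\ge w_j\ge1$ such that
\[
\delta_j=u_j\delta_m+w_j\delta_{m+1},\qquad u_{k+1}w_k-u_kw_{k+1}=\pm1.
\]
In particular, $w_j\le\delta_j/\delta_m$. Put $\gamma:=\delta_{m+1}/\delta_m$. Then $\{i\delta_j/\delta_m\}=\{w_j\{i\gamma\}\}$. Hence \eqref{space} says that $c_n(i)\theta\equiv\psi(\{i\gamma\})$, where
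\[
\psi(x):=(-1)^k\big(\delta_{k+1}\{w_kx\}-\delta_k\{w_{k+1}x\}\big),\qquad0\le x<1.
\]
The interval $[0,1)$ splits into at most $w_k+w_{k+1}\le2\delta_k/\delta_m$ intervals on which $\psi$ is affine. On each of them the slope has absolute value
\[
|\delta_{k+1}w_k-\delta_kw_{k+1}|=|u_{k+1}w_k-u_kw_{k+1}|\,\delta_m=\delta_m.
\]
So $C_n\theta$ is covered by at most $2\delta_k/\delta_m$ arcs of total length $\delta_m$. By \eqref{base}, $\lambda_\T(B_{n-1})\le\delta_m+8\delta_k\delta_{k'}/\delta_m$. Now \eqref{height} and \eqref{indices} give
\[
h_{n-1}\lambda_\T(B_{n-1})\le1+8\,\delta_{k_n}\delta_{k_{n+1}}/\delta_{m_n}^2\to1.
\]
The theorem follows from Proposition~\ref{crit}(i).
\end{proof}

\section{$(C,F)$-systems with prescribed cuts}

We first carry out a cutting-and-stacking in the variable $k$ of \eqref{round}, with the prescribed cuts and with total rounding error less than $1$ in each coordinate. We then transfer it to the integers $c(k,y)$.

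\subsubsection*{Return times on a torus}

Fix $\omega\in\R^D$. Given integers $\ell\ge1$, $r\ge2$ and a real $\alpha\in(0,1)$, put $k_0:=0$ and let $k_i$ be the least integer $k\ge k_{i-1}+\ell$ with $\|k\omega\|\le\alpha$. It exists because $0$ is recurrent under the rotation of $\T^D$ by $\omega$. Let $K(\ell,r,\alpha):=\{k_0,\dots,k_{r-1}\}$. We call $\alpha$ \emph{suitable} for $(\ell,r)$ if
\[
k_i-k_{i-1}\le(1+\alpha)\ell\qquad\text{for }0<i<r.
\]
The following packing argument shows that a given $\alpha$ can fail to be suitable at only a few scales, whatever the Diophantine properties of $\omega$. Put
\[
\Delta_D(J):=2^{-J}+D\sum_{j\ge J}(j+1)(j+4)2^{-j},
\]
and note that $\Delta_D(J)\to0$ as $J\to\infty$.

\begin{lemma}\label{tail}
Let $J,\ell_0\ge1$ be integers such that $\{k\omega:0\le k\le2^{-J}\ell_0\}$ is $2^{-J}$-dense in $\T^D$. Given integers $r_n\ge2$, define recursively for $n\ge1$:
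\begin{itemize}
\item $j_n$ is the largest integer $j\in[J,J+n]$ such that $2^{-j}$ is suitable for $(\ell_{n-1},r_n)$;
\item $K_n:=K(\ell_{n-1},r_n,2^{-j_n})$ and $\ell_n:=\ell_{n-1}+\max K_n$.
\end{itemize}
Then $j_n$ is well defined, $r_n\ell_{n-1}\le\ell_n\le(1+2^{-j_n})r_n\ell_{n-1}$, and $\sum_n2^{-j_n}\le\Delta_D(J)$.
\end{lemma}

\begin{proof}
For each integer $a$ there is $k\in[0,2^{-J}\ell_0]$ with $\|(a+k)\omega\|\le2^{-J}$. Hence $2^{-J}$ is suitable for every $(\ell,r)$ with $\ell\ge\ell_0$, and $j_n$ exists. The bounds on $\ell_n$ follow from the definitions.

Fix $j\ge1$ and put $\alpha:=2^{-j}$. Let $E_j$ be the set of $n$ such that $\alpha$ is not suitable for $(\ell_{n-1},r_n)$. We claim that
\begin{equation}\label{count}
\#E_j\le Dj(j+3).
\end{equation}
For real $x\ge0$, let $W(x)\subset\T^D$ be the union of the open balls of radius $\alpha/2$ centred at $k\omega$, $0\le k\le x$. Its Haar measure $V(x)$ is nondecreasing in $x$, and $\alpha^D\le V(x)\le1$.

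Let $n\in E_j$ and $\ell:=\ell_{n-1}$. Take the first $i$ with $k_i-k_{i-1}>(1+\alpha)\ell$ in $K(\ell,r_n,\alpha)$, and put $a:=k_{i-1}+\ell$. Then $a\le2(r_n-1)\ell$, and $\|k\omega\|>\alpha$ for all integers $k\in[a,a+\alpha\ell]$. With $b:=\lfloor\alpha\ell/2\rfloor$, it follows that $W(b)$ and $W(b)+(a+b)\omega$ are disjoint. Both are contained in $W(a+2b)$, and $a+2b\le2r_n\ell\le2\ell_n$. Thus
\[
V(2\ell_n)\ge2V(\alpha\ell_{n-1}/2)\qquad(n\in E_j).
\]
If $n'\ge n+j+3$, then $\ell_{n'-1}\ge2^{j+2}\ell_n$, that is, $\alpha\ell_{n'-1}/2\ge2\ell_n$. Hence, if a residue class modulo $j+3$ contains $e$ elements of $E_j$, then $2^e\alpha^D\le1$. So $e\le Dj$, and \eqref{count} follows.

For each $n$, either $j_n=J+n$ or $n\in E_{j_n+1}$. Therefore
\[
\sum_n2^{-j_n}\le\sum_{n\ge1}2^{-J-n}+\sum_{j\ge J}2^{-j}\,\#E_{j+1}\le\Delta_D(J).\qedhere
\]
\end{proof}

\subsubsection*{Keeping the rounding errors in a cube}

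Lemma~\ref{tail} can be used only after the height has become large. The next proposition starts from height $1$.

\begin{proposition}\label{core}
Let $D\ge1$, $0<\eta\le1/(12D)$ and integers $r_n\ge2$ be given. There are $\rho>0$, an infinite set $\mathcal N\subset\N$ and, for each $N\in\mathcal N$, a point $\omega^*_N\in\R^D$ with the following property.

If $N\in\mathcal N$ and $\|\omega-\omega_N^*\|<\rho$, then for all $n>N$ there are sets $K_n\subset\Z$ with $\min K_n=0$ and $\#K_n=r_n$, and vectors $y_n(k)\equiv k\omega$, $k\in K_n$, with $y_n(0)=0$, such that, putting $\ell_N:=1$ and $\ell_n:=\ell_{n-1}+\max K_n$,
\begin{enumerate}
\item distinct elements of $K_n$ differ by at least $\ell_{n-1}$;
\item $\ell_n\le e^{6D\eta}\,r_{N+1}\cdots r_n$;
\item $\sum_{n>N}d_{n,l}\le1-\eta$ for $l=1,\dots,D$, where $d_{n,l}$ is the diameter of the set of $l$-th coordinates of the vectors $y_n(k)$, $k\in K_n$.
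\end{enumerate}
\end{proposition}

\begin{proof}
Let $J\ge1$ be the least integer with $\Delta_D(J)\le\eta/2$, and put $M:=2^{J+1}$. Then $1/M\le\eta/4$. It suffices to construct $K_n$ and $y_n$ in a finite range $N<n\le N'$ so that (i) holds there and
\begin{gather}
\label{head1}\ell_n\le e^{5D\eta}r_{N+1}\cdots r_n\quad(N<n\le N'),\qquad\sum_{N<n\le N'}d_{n,l}\le1-2\eta,\\
\label{head2}\{k\omega:0\le k\le2^{-J}\ell_{N'}\}\ \text{ is $2^{-J}$-dense in }\T^D.
\end{gather}
Indeed, Lemma~\ref{tail}, started from $\ell_{N'}$, then provides the sets $K_n$ for $n>N'$. We take for $y_n(k)$ the representative of $k\omega$ nearest to $0$. These steps add at most $2\Delta_D(J)\le\eta$ to the sum in (iii) and contribute a factor of at most $e^{\eta/2}$ to (ii).

We will take $\omega_N^*=(1/Q_1,\dots,1/Q_D)$, where $Q_0=1$ and each $Q_l/Q_{l-1}$ is an integer $\ge M$. We claim that \eqref{head2} holds whenever
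\begin{equation}\label{enough}
\rho\le\frac1{MQ_D}\qquad\text{and}\qquad\ell_{N'}\ge\frac{MQ_D}2.
\end{equation}
Given $x\in[0,1)^D$, put $i_l:=\lfloor x_lQ_l/Q_{l-1}\rfloor$ and $k:=\sum_li_lQ_{l-1}$. Then $0\le k<Q_D\le2^{-J}\ell_{N'}$. Both $\{k/Q_l\}$ and $x_l$ lie in $[i_lQ_{l-1}/Q_l,(i_l+1)Q_{l-1}/Q_l)$. Hence $\|k\omega-x\|\le1/M+Q_D\rho\le2^{-J}$, as claimed.

\emph{Case 1: the sequence $(r_n)$ is unbounded.} Put
\[
Q_l:=M^l,\qquad\rho:=M^{-D-1},\qquad\mathcal N:=\{N:r_{N+1}\ge M^{D+1}\},\qquad N':=N+1.
\]
Call an integer $k\ge0$ \emph{good} if $\{k\omega_l\}\le1-2\eta$ for all $l$. Let $K_{N+1}$ consist of the first $r:=r_{N+1}$ good integers, and let $y_{N+1}(k):=\{k\omega\}$.

Consider $Q_D$ consecutive integers $k=a+i$, $0\le i<Q_D$. The point $k\omega_l$ is within $1/M$ of $a\omega_l+i/Q_l$ in $\T$. So the proportion of these $k$ with $\{k\omega_l\}>1-2\eta$ is at most $2\eta+2/M+1/Q_l\le3\eta$. Thus at least $(1-3D\eta)Q_D$ of them are good. It follows that
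\[
MQ_D\le r\le\ell_{N+1}\le\frac r{1-3D\eta}+Q_D\le(1+5D\eta)r.
\]
Hence (i), \eqref{head1} and \eqref{enough} hold.

\emph{Case 2: $r_n\le r^*$ for all $n$.} Put $\mathcal N:=\N$ and $\rho:=M^{-1}(2Mr^*)^{-D-1}$. Given $N$, let $n_0:=N$. For $l=1,\dots,D+1$, let $n_l$ be the least index with
\[
P_l:=r_{n_{l-1}+1}\cdots r_{n_l}\ge M.
\]
Then $P_l<Mr^*$. Put $N':=n_{D+1}$ and, for $l\le D$,
\[
Q_l:=Q_{l-1}\Big\lceil\frac{P_l}{1-3\eta}\Big\rceil\le(1+5\eta)P_lQ_{l-1}.
\]
For $l\le D+1$ and $n_{l-1}<n\le n_l$, let
\[
K_n:=\{i\,Q_{l-1}\,r_{n_{l-1}+1}\cdots r_{n-1}:0\le i<r_n\}.
\]
Since $P_lQ_{l-1}\le Q_l$, induction on $n$ shows that
\[
\ell_n\le Q_{l-1}\,r_{n_{l-1}+1}\cdots r_n\qquad(n_{l-1}\le n\le n_l).
\]
This gives (i) and the first inequality in \eqref{head1}. Moreover,
\[
(M-1)Q_D\le\ell_{N'}\le P_{D+1}Q_D\le(2Mr^*)^{D+1},
\]
so \eqref{enough} holds and $\rho\ell_{N'}\le1/M$.

Write $\omega\equiv\omega_N^*+\zeta$ with $|\zeta|_\infty<\rho$. For $k\in K_n$, define the $l$-th coordinate of $y_n(k)$ to be $k/Q_l+k\zeta_l$ if $n\le n_l$, and $k\zeta_l$ if $n>n_l$. In the second case $Q_l$ divides $k$, so $y_n(k)\equiv k\omega$ in both cases. Finally,
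\[
\sum_{N<n\le N'}d_{n,l}\le\frac{\ell_{n_l}}{Q_l}+\rho\ell_{N'}\le\frac{P_lQ_{l-1}}{Q_l}+\frac1M\le1-2\eta.
\]
This completes the proof of \eqref{head1}.
\end{proof}

\subsubsection*{Construction of the system}

\begin{proof}[Proof of Theorem B]
We construct $(C,F)$-sequences $\mathcal T_0,\mathcal T_1,\dots$, all with cuts $(r_n)$, and integers $0=N_0<N_1<\cdots$, such that $\mathcal T_s$ agrees with $\mathcal T_{s-1}$ up to step $N_s$. Let $\mathcal T_0$ have $h_0=1$ and no spacers. Put $S_1:=\{\beta_1\}$ and $\eps_1:=1/12$.

Suppose that $\mathcal T_{s-1}$, $N_{s-1}$, a finite set $S=S_s\subset\Gamma$ and $\eps=\eps_s\in(0,1/12]$ are given. Take $D,v,\tau$ from Lemma~\ref{basis}. Put $\eta:=\eps/D$, and take $\rho$ and $\mathcal N$ from Proposition~\ref{core}. By Kronecker's theorem, there is $L\in\N$ such that $\{tv:0\le t\le L\}$ is $\rho/2$-dense in $\T^D$. The same then holds for every translate of this segment.

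Let $N=N_s$ be the least element of $\mathcal N$ with $N>N_{s-1}$ and $\eps2^N\ge2|\tau|+L$. Let $h\ge2^N$ be the height $h_N$ in $\mathcal T_{s-1}$. The conditions
\[
h+2|\tau|\le t\le h+2|\tau|+L,\qquad\|tv-\omega_N^*\|<\rho
\]
hold on some nondegenerate interval of values $t$. As $\Gamma$ is dense, they hold for some $t=1/\beta_j$; we take the least such $j$. Note that $t\le(1+\eps)h$.

Apply Proposition~\ref{core} with $\omega:=tv$. Using \eqref{round}, write $\hat c_n(k):=c(k,y_n(k))$ for $k\in K_n$. We define $\mathcal T_s$ for $n>N$ by
\[
C_n:=\{\hat c_n(k):k\in K_n\},\qquad h_n:=h_{n-1}+\max C_n.
\]

We check that this is a $(C,F)$-sequence. By Proposition~\ref{core}(iii), for any choice of $k_j,k_j'\in K_j$,
\begin{equation}\label{cube}
\Big|\sum_{N<j\le n}\big(y_j(k_j)-y_j(k_j')\big)\Big|_\infty\le1-\eta.
\end{equation}
If $k<k'$ are in $K_n$, then $\hat c_n(k')-\hat c_n(k)\ge t-|\tau|>0$. So $\hat c_n$ is increasing, $\min C_n=0$ and $\#C_n=r_n$. Put $\bar k_j:=\max K_j$. Then
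\[
h_{n-1}=h+\sum_{N<j<n}\hat c_j(\bar k_j),\qquad\ell_{n-1}=1+\sum_{N<j<n}\bar k_j.
\]
By \eqref{round}, \eqref{cube} and Proposition~\ref{core}(i), for $k<k'$ in $K_n$ we have
\[
\hat c_n(k')-\hat c_n(k)-\sum_{N<j<n}\hat c_j(\bar k_j)\ge(k'-k-\ell_{n-1}+1)t-|\tau|\ge t-|\tau|\ge h.
\]
Thus distinct elements of $C_n$ differ by at least $h_{n-1}$, as required. In the same way, using Proposition~\ref{core}(ii),
\begin{equation}\label{cost}
h_n\le h+(\ell_n-1)t+|\tau|\le\ell_nt\le e^{7\eps}h\,r_{N+1}\cdots r_n.
\end{equation}
Since $y_n(0)=0$, we have $|y_n(k)|_1\le\sum_ld_{n,l}$. Hence Lemma~\ref{sep}(i) and Proposition~\ref{core}(iii) give
\begin{equation}\label{loss}
\sum_{n>N}\max_{c\in C_n}\|c\beta\|\le\eps\qquad(\beta\in S).
\end{equation}
With $S^*$ and $\kappa$ as in \eqref{kappa}, we finish stage $s$ by setting
\begin{equation}\label{next}
S_{s+1}:=S_s\cup S^*\cup\{\beta_{s+1}\},\qquad\eps_{s+1}:=\min(\eps_s/2,\kappa/5).
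\end{equation}

Now consider the limit sequence, which agrees with $\mathcal T_s$ up to step $N_{s+1}$ for each $s$. Its cuts are $(r_n)$. By \eqref{cost}, $\mu(X)\le\exp(7\sum_s\eps_s)<\infty$. The sets $S_s$ increase, so \eqref{loss} gives
\[
\sum_{n>N_s}\max_{c\in C_n}\|c\beta\|\le\sum_{s'\ge s}\eps_{s'}\le2\eps_s\qquad(\beta\in S_s).
\]
Since $\bigcup_sS_s=\Gamma$, condition \eqref{summable} holds.

Fix $s$, and apply Corollary~\ref{disj} with the data of stage $s$, with $N=N_s$ and $N'=N_{s+1}$. Its first hypothesis follows from \eqref{cube}. The second holds because $S^*\subset S_{s+1}$ and $2\eps_{s+1}<\kappa/2$. As $h_{N_s}\le t-2|\tau|$, the sets $B_{N_s}+fg$, $f\in F_{N_s}$, are pairwise disjoint. Proposition~\ref{crit}(ii) completes the proof.
\end{proof}

\section{$(C,F)$-systems with bounded spacers}

Here we choose $\omega$ very close to $\Z^D$, so that spacers are rare, and then spread them over neighbouring subcolumns.

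\begin{proof}[Proof of Theorem C]
Put $S_1:=\{\beta_1\}$ and $\eps_1:=1/16$. Given $S=S_n$ and $\eps=\eps_n$, take $D,v,\tau$ from Lemma~\ref{basis} and put $\eta:=\eps/D$. By Kronecker's theorem and the density of $\Gamma$, we can choose $t=t_n$ with $1/t\in\Gamma$ such that all coordinates of $\zeta:=\{tv\}$ lie in $(0,\eta/|\tau|)$ and
\[
t\ge|\tau|/\eps,\qquad t\ge3t_{n-1}^2/\eps_{n-1}\quad(\text{if }n>1).
\]
Put $\omega:=tv$, and define $S_{n+1}$ and $\eps_{n+1}$ as in \eqref{next}. Once all $t_n$ are chosen, we set
\[
h_{n-1}:=\tau\cdot\lfloor\omega\rfloor=t_n-\tau\cdot\zeta\in(t_n-\eps_n,t_n],\qquad r_n:=\lfloor h_n/t_n\rfloor.
\]
The growth of $(t_n)$ ensures that $r_n\ge t_n/\eps_n$.

Fix $n$ and write $r:=r_n$. We have
\[
c(i,\{i\omega\})=ih_{n-1}+\sigma(i),\qquad\text{where }\sigma(i):=\tau\cdot\lfloor i\zeta\rfloor.
\]
Since all $\tau_l\ge0$, the sequence $\sigma$ is nondecreasing. The number $Z:=h_n-rh_{n-1}$ satisfies
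\[
\sigma(r)\le r\,\tau\cdot\zeta\le Z\le t+\eps r\le2\eps r.
\]
Put $\sigma_1(0):=0$ and define
\[
\sigma_1(i):=\min\big(\sigma(i),\sigma_1(i-1)+1\big),\qquad\sigma_2(i):=\max\big(\sigma_1(i),Z-r+i\big)
\]
for $0<i\le r$ and $0\le i\le r$ respectively. Both sequences have increments in $\{0,1\}$. Also $\sigma_2(0)=0$ and $\sigma_2(r)=Z$. Let
\[
C_n:=\{ih_{n-1}+\sigma_2(i):0\le i<r\}.
\]
This defines a $(C,F)$-sequence whose numbers of spacers are the increments of $\sigma_2$. Since $Z/h_n\le2\eps_n$, condition \eqref{finite} holds. It remains to identify the system with $R$.

If $\sigma_1(i)\ne\sigma(i)$, then $\sigma_1$ increases at $i$, which happens at most $Z$ times. Also $\sigma_2(i)=\sigma_1(i)$ for $i\le r-Z$. So $\sigma_2(i)\ne\sigma(i)$ for at most $2Z\le4\eps r$ indices $i<r$.

Next, $\{i\omega_l\}>1-\eta$ means that $i\zeta_l\in(j-\eta,j)$ for some integer $j\ge1$. For $i<r$ this forces $j/2<r\zeta_l$. Each such $j$ accounts for at most $\eta/\zeta_l+1\le2\eta/\zeta_l$ indices $i$. Hence, for each $l$, there are at most $4\eta r$ such indices. Consequently the set
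\[
C_n^0:=\big\{c(i,\{i\omega\}):0\le i<r,\ \sigma_2(i)=\sigma(i),\ \{i\omega\}\in[0,1-\eta]^D\big\}\subset C_n
\]
contains $0$ and has at least $(1-8\eps_n)r_n\ge2$ elements. By Fact~\ref{red}, we may replace every $C_n$ by $C_n^0$.

By Lemma~\ref{sep}(i), $\|c\beta\|\le\eps_n$ for $c\in C_n^0$ and $\beta\in S_n$. As in the proof of Theorem B, it follows that \eqref{summable} holds for the new system, and that Corollary~\ref{disj} applies with $N=n-1$ and $N'=n$. Thus $B_{n-1}$ has at least $t_n-2|\tau|\ge(1-2\eps_n)t_n$ pairwise disjoint translates. Hence
\[
h_{n-1}\lambda_G(B_{n-1})\le(1-2\eps_n)^{-1}\to1,
\]
and Proposition~\ref{crit}(i) gives the required isomorphism.
\end{proof}

\end{document}
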